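\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\br{\mathbb{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\cC{\mathcal{C}}
\newcommand\sK{\mathsf{K}}
\newcommand\vol{\operatorname{vol}}
\newcommand\oM{\overline{M}}
\newcommand\tM{\widetilde{M}}

\title{Killing tensors on reducible spaces with noncompact factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matveev and Nikolayevsky showed that a compact factor forces all Killing tensors on a Riemannian product to be reducible. We prove that it is enough to have a complete factor each of whose ends either has infinite index in the fundamental group or has sublinear volume growth. For instance, the factor may carry an arbitrary complete metric if it contains a compact, two-sided, nonseparating hypersurface. The same condition replaces compactness in their theorem on reducible holonomy. For all surfaces and for a large class of $3$-manifolds we find the exact topological criterion: reducibility holds for every complete metric on the factor if and only if the factor is not the total space of a vector bundle of positive rank. We also show that negative curvature of the factors does not imply reducibility.
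\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $(M,g)$ be a Riemannian manifold. All manifolds below are connected and, unless stated otherwise, have no boundary. We identify $TM$ with $T^*M$ by means of $g$, so that the geodesic flow $\phi_t$ is the Hamiltonian flow of $\cH(v)=\frac12 g(v,v)$, and we write $Hf$ for the derivative of a function $f$ along this flow. An \emph{integral} is a $C^1$ function $F$ on $TM$ with $HF=0$. The operator $H$ raises the degree in the momenta by one, so the homogeneous components of a polynomial integral are again integrals. The homogeneous polynomial integrals of degree $d$ form a vector space $\sK^d(M)$. They are exactly the functions $v\mapsto K(v,\dots,v)$, where $K$ is a \emph{Killing tensor} of rank $d$, that is, a symmetric tensor field whose symmetrised covariant derivative vanishes. We do not distinguish between the two notions.

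A Killing tensor $F\in\sK^d(M_1\times M_2)$ on a Riemannian product is called \emph{reducible} if it lies in the span of the products $F_1F_2$ with $F_1\in\sK^{\ell}(M_1)$, $F_2\in\sK^{d-\ell}(M_2)$, $0\le \ell\le d$. Matveev and Nikolayevsky proved that this is always so when $M_1$ is compact \cite[Theorem~1.1]{MN1}, and that completeness alone is not enough \cite[Section~4]{MN1}. We show that their conclusion holds for a wide class of noncompact manifolds, often for purely topological reasons.

Recall that an \emph{end} $e$ of $M$ assigns to every compact set $C\subset M$ a connected component $e(C)$ of $M\setminus C$, in such a way that $e(C')\subset e(C)$ whenever $C\subset C'$. The sets $e(C)$ are the \emph{neighbourhoods} of $e$. We define the \emph{index} of $e$ as the supremum, over its neighbourhoods $E$, of the index of the image of $\pi_1(E)$ in $\pi_1(M)$. When $M$ is complete, we call $e$ \emph{narrow} if it has a neighbourhood $E$ with
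\[
\liminf_{R\to\infty} R^{-1}\vol\big(E\cap B(o,R)\big)=0,
\]
where $B(o,R)$ is the ball of radius $R$ about a fixed point $o$. Our main results are the following two theorems, and Theorem~\ref{t:exact} below.

\begin{theorem}\label{t:prod}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be Riemannian manifolds with metrics of class $C^2$, and let $m_1=\dim M_1$. Suppose that $M_1$ is complete and that each of its ends is narrow or has infinite index. Then every $F\in\sK^d(M_1\times M_2)$ is reducible.

For a given $d$, ``infinite index'' can be weakened to ``index greater than $(2d+1)^{2m_1+2}$'', and for $d\le2$, to ``index greater than $2$''.
\end{theorem}

\begin{theorem}\label{t:hol}
Let $(M,g)$ be a complete Riemannian manifold with a metric of class $C^2$, each of whose ends is narrow or has infinite index. Then the lift of every $F\in\sK^d(M)$ to the universal cover $\tM$ is reducible with respect to every decomposition of $\tM$ into a Riemannian product $M_1\times M_2$.
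\end{theorem}

A compact manifold has no ends, so these statements contain \cite[Theorems~1.1 and~1.2]{MN1}. They also cover complete manifolds of finite volume or, more generally, of sublinear volume growth. Ends of infinite index, on the other hand, are subject to no restriction on volume or curvature.

\begin{remark}\label{r:hyp}
If $M$ contains a compact, connected, two-sided hypersurface $\Sigma$ which does not separate it, then all ends of $M$ have infinite index. Indeed, the intersection number with $\Sigma$ is an epimorphism $\pi_1(M)\to\mathbb Z$ which vanishes on the loops in $M\setminus\Sigma$. Hence for \emph{any} manifold $N$ of dimension $m\ge2$, our theorems apply to \emph{every} complete metric on $N\#(S^1\times S^{m-1})$. They likewise apply to every complete metric on the complement of a finite set in a compact manifold $N$ with $\dim N\ge2$ and $\pi_1(N)$ infinite, since the loops near a puncture are trivial in $\pi_1(N)$.
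\end{remark}

The results of \cite{MN1} were preceded by those of Tachibana \cite{Tac} for $d=1$, and of Heil, Moroianu and Semmelmann \cite[Theorem~5.1]{HMS} for $d=2$ and two compact factors. In the noncompact setting, reducibility has since been established for the de Rham decomposition of a simply connected symmetric space \cite[Theorem~1]{MN2}, by passing to the compact dual; see also the survey \cite{MNN}. Our starting point is the observation of \cite{MN1} that an irreducible Killing tensor produces, on each factor, a tensor which is a nonconstant polynomial along some geodesics. We combine it with a counting version of Poincar\'e recurrence, and with an adaptation of the finite index argument which Taimanov \cite{Tai} used for integrable geodesic flows on compact manifolds.

One cannot allow linear volume growth in Theorem~\ref{t:prod}, and the bound $2$ for $d=2$ is optimal. The flat M\"obius band has a single end, of index $2$ and of linear growth, and its product with $\br$ carries an irreducible quadratic Killing tensor. This is an instance of a construction which works on every vector bundle (Lemma~\ref{l:bundle}). For surfaces and for many $3$-manifolds there are no other topological exceptions.

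\begin{theorem}\label{t:exact}
Consider the following properties of a smooth manifold $M$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item All ends of $M$ have infinite index.
\item For every complete metric on $M$ and every Riemannian manifold $M_2$, all Killing tensors on $M\times M_2$ are reducible.
\item $M$ is not diffeomorphic to the total space of a vector bundle of positive rank \emph{(}over a compact or noncompact base\emph{)}.
\end{enumerate}
Then \emph{(i)} $\Rightarrow$ \emph{(ii)} $\Rightarrow$ \emph{(iii)}. The three properties are equivalent if $M$ is a surface, of finite or infinite type. They are also equivalent if $M$ is the interior of a compact orientable $3$-manifold whose boundary contains no spheres and is either connected or incompressible.
\end{theorem}

Thus (ii) holds for all surfaces except the plane, the cylinder and the M\"obius band, and it holds for the complement of a knot in $S^3$ exactly when the knot is nontrivial. For the exceptional manifolds, the sign of the curvature does not help. In Section~\ref{s:ex} we construct irreducible Killing tensors on a product of two complete planes of positive curvature, and on a product of two complete planes of negative curvature.

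It is natural to conjecture that (ii) and (iii) are equivalent for all manifolds. We do not prove this, and we do not know whether the bound $2$ in Theorem~\ref{t:prod} remains valid for $d\ge3$.

\section{Proof of Theorem~\ref{t:prod} and Theorem~\ref{t:hol}}\label{s:main}

Both theorems will be deduced from three lemmas. The first one is essentially contained in \cite[Sections~2 and~3]{MN1}; we include a proof that works for $C^2$ metrics. Note that for such metrics the geodesic flow and the exponential map are of class $C^1$.

Let $\oM=M_1\times M_2$, with $M_1$ complete. The geodesic flow of $M_1$ acts on the first component of $(v_1,v_2)\in T\oM=TM_1\times TM_2$. We denote this action by $\phi^1_s$, and the derivative along it by $H_1$.

\begin{lemma}\label{l:poly}
Let $F\in\sK^d(\oM)$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item We have $F\circ\phi^1_s=\sum_{j=0}^d\frac{s^j}{j!}H_1^jF$. The function $H_1^jF$ belongs to $\sK^{d+j}(\oM)$ and has degree at most $d$ in $v_1$.
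\item $F$ is reducible if and only if $H_1F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $F=\sum_{\ell=0}^dS_\ell$, where $S_\ell$ is homogeneous of degree $\ell$ in $v_1$. Given geodesics $\gamma_i$ of $M_i$, put $c_\ell(s,t)=S_\ell(\dot\gamma_1(s),\dot\gamma_2(t))$ and $c_{d+1}=0$. For all $a,b\in\br$, the curve $\tau\mapsto(\gamma_1(s+a\tau),\gamma_2(t+b\tau))$ is a geodesic, and so
\[
\sum_{\ell=0}^d a^\ell b^{d-\ell}(a\partial_s+b\partial_t)c_\ell=0.
\]
Hence $\partial_sc_\ell=-\partial_tc_{\ell+1}$ for $0\le\ell\le d$. It follows that $\partial_s^{d-\ell+1}c_\ell=0$ in the sense of distributions, so $c_\ell$ is a polynomial in $s$ of degree at most $d-\ell$. This gives the expansion of $F\circ\phi_s^1$.

By interpolation, each $H_1^jF$ is a linear combination, with constant coefficients, of the integrals $F\circ\phi^1_0,\dots,F\circ\phi^1_d$. Therefore it is of class $C^1$ and is an integral. By induction on $j$, it is polynomial in the momenta, with bihomogeneous components $H_1^jS_\ell$ of bidegree $(\ell+j,d-\ell)$. As we have just seen, these vanish when $\ell+j>d$.

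(b) The ``only if'' part is clear. Suppose $H_1F=0$. Then $F(\cdot,v_2)$ is a polynomial integral on $M_1$ for every $v_2$. As $HF=0$, also $F(v_1,\cdot)$ is a polynomial integral on $M_2$ for every $v_1$. The space $\bigoplus_{\ell\le d}\sK^\ell(M_1)$ is finite dimensional (for $C^2$ metrics, see \cite[proof of Theorem~1]{KM}). If $K_1,\dots,K_N$ is a homogeneous basis for it, then $F=\sum_\alpha K_\alpha(v_1)Q_\alpha(v_2)$ for some functions $Q_\alpha$, which are homogeneous of degree $d-\deg K_\alpha$. Choose $w_1,\dots,w_N\in TM_1$ with $\det(K_\alpha(w_\beta))\ne0$. Then the $Q_\alpha$ are linear combinations of the functions $F(w_\beta,\cdot)$, and so are polynomial integrals on $M_2$.
\end{proof}

The next two lemmas share the following notation. Let $M$ be a complete Riemannian manifold with universal cover $\tM$ and deck group $\Gamma$. Let $W$ be a finite dimensional Euclidean space on which $\Gamma$ acts orthogonally; for Theorem~\ref{t:prod} only the case $W=0$ is needed. Put
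\[
X=T\tM\times W,\qquad n=\dim M+\dim W.
\]
This is a Euclidean vector bundle of rank $n$ over $\tM$, with projection $\pi$ and fibres $X_x=T_x\tM\times W$. The group $\Gamma$ acts on $X$ diagonally, and the geodesic flow acts on the first factor. We denote by $\mu$ the product of the Liouville measure on $T\tM$ and the Lebesgue measure on $W$.

\begin{lemma}\label{l:index}
Let $K\not\equiv0$ be a continuous function on $X$ which is invariant under $\Gamma$ and under the geodesic flow, and whose restriction to each fibre is a polynomial of degree at most $d$. Then the set $U=\{K\ne0\}$ has a connected component whose stabiliser in $\Gamma$ has index at most $(2d+1)^{2n+2}$.

If $W=0$ and $K$ is homogeneous of degree $1$ or $2$, there is a component for which this index is at most $2$.
\end{lemma}

\begin{proof}
For $x\in\tM$, let $\cC(x)$ be the set of components of $U$ which meet $X_x$. By \cite[Theorem~2]{Mil}, a subset of $\br^{n+1}$ defined by polynomial equations of degree at most $k$ has at most $k(2k-1)^n$ components. Since $U\cap X_x$ is homeomorphic to $\{(\xi,z)\in X_x\times\br \mid zK(\xi)=1\}$, we obtain $|\cC(x)|\le(2d+1)^{n+1}$.

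Fix $x\in\tM$ and $P_0\in W$ such that $K(\cdot,P_0)$ does not vanish identically on $T_x\tM$. Its zero set $Z\subset T_x\tM$ has measure zero, and hence so does $\exp_x(Z)$. As $\Gamma$ is countable, almost every point $y\in\tM$ satisfies
\[
\sigma y\notin\exp_x(Z)\quad\text{for all }\sigma\in\Gamma.
\]
The components of $U$ are open and $\cC(x)$ is finite, so we can choose such a point $y$ close enough to $x$ to have $\cC(x)\subset\cC(y)$.

Let $\sigma\in\Gamma$. By completeness, $\sigma y=\exp_xv$ for some $v$, and then $v\notin Z$. The trajectory $(\phi_tv,P_0)$ lies in a single component $O$ of $U$, and it meets both $X_x$ and $X_{\sigma y}$. We conclude that
\begin{equation}\label{eq:cover}
\text{for every }\sigma\in\Gamma\text{ there is }O\in\cC(x)\text{ with }\sigma^{-1}O\in\cC(y).
\end{equation}
Thus $\Gamma$ is covered by the sets $\{\sigma\mid\sigma O'=O\}$, where $O\in\cC(x)$ and $O'\in\cC(y)$. Each of these sets is empty or is a coset of the stabiliser of $O'$. By Neumann's lemma \cite[\S4]{Neu}, if a group is the union of $N$ cosets of subgroups, then one of these subgroups has index at most $N$. This proves the first claim.

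For the second claim we may assume that $K$ is quadratic, squaring it if necessary. The map $v\mapsto-v$ permutes the components of $U$ and commutes with $\Gamma$. The set on which a quadratic form is positive is empty, or is connected, or consists of two opposite components. The same applies to the set on which it is negative. Hence two components of $U$ which meet the same fibre, and on which $K$ has the same sign, are equal or opposite.

In \eqref{eq:cover}, both $O$ and $\sigma^{-1}O$ belong to $\cC(y)$, and $K$ has the same sign on them. So $\sigma$ preserves the set $\{O,-O\}$. There are at most two such sets with $O\in\cC(x)$, and a group is never the union of two proper subgroups. Therefore one of these sets is preserved by the whole of $\Gamma$, and the stabiliser of the corresponding $O$ has index at most $2$.
\end{proof}

\begin{lemma}\label{l:end}
Let $\psi_t$ be a continuous flow on $X$ which commutes with $\Gamma$, preserves $\mu$ and the norm $|\xi|$, and satisfies
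\begin{equation}\label{eq:speed}
\operatorname{dist}\big(\pi(\psi_t\xi),\pi(\xi)\big)\le(1+|\xi|^2)\,|t|.
\end{equation}
Let $f$ and $K$ be continuous $\Gamma$-invariant functions on $X$ such that
\begin{equation}\label{eq:drift}
f\circ\psi_t=f+tK\quad\text{for all }t\in\br.
\end{equation}
Let $O$ be a connected component of $\{K\ne0\}$, with stabiliser $\Gamma_O$. Then $M$ has an end which is not narrow and whose index is at most $[\Gamma:\Gamma_O]$.
\end{lemma}

\begin{proof}
Let $C\subset M$ be compact, and let $\widetilde C$ be its preimage in $\tM$. Take a nonempty compact connected set $A\subset O$ and put $r=\max_A|\xi|$. The set $\{\xi\mid\pi(\xi)\in\widetilde C,\ |\xi|\le r\}$ is compact modulo $\Gamma$, so $f$ is bounded on it. On the other hand, \eqref{eq:drift} gives
\begin{equation}\label{eq:grow}
|f(\psi_t\xi)|\ge t\min_A|K|-\max_A|f|\qquad\text{for }\xi\in A,\ t\ge0.
\end{equation}
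Hence for all sufficiently large $T$, the connected set $\bigcup_{t\ge T}\pi(\psi_tA)$ is disjoint from $\widetilde C$, and so lies in one component $\widetilde E_C$ of $\tM\setminus\widetilde C$. Any two points of $O$ are joined by a path in $O$, so $\widetilde E_C$ does not depend on $A$. In particular, it is preserved by $\Gamma_O$.

The projection $e(C)$ of $\widetilde E_C$ to $M$ is a component of $M\setminus C$, and clearly $C\mapsto e(C)$ is an end. For a suitable choice of base points, the image of $\pi_1(e(C))$ in $\pi_1(M)=\Gamma$ is the stabiliser of $\widetilde E_C$, which contains $\Gamma_O$. So the index of $e$ is at most $[\Gamma:\Gamma_O]$.

It remains to estimate the volume. Fix $C$ and take for $A$ a closed coordinate ball in $O$. Increase $T$ so that also $T\min_A|K|>2\max_A|f|$. The flow, the measure and the function $f$ descend to the vector bundle $X/\Gamma$ over $M$. Let $A_j$ be the image of $\psi_{jT}A$ in $X/\Gamma$. By \eqref{eq:grow}, $A_j\cap A_0=\varnothing$ for $j\ge1$, and applying the flow we see that the sets $A_j$ are pairwise disjoint. They all have the same measure $a>0$.

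By \eqref{eq:speed}, there are constants $R_0,c>0$ such that, for every $k$, the sets $A_1,\dots,A_k$ lie in the bundle of balls of radius $r$ over $e(C)\cap B(o,R_0+ck)$. If $\omega$ denotes the volume of a ball of radius $r$ in $\br^n$, we get
\[
\omega\,\vol\big(e(C)\cap B(o,R_0+ck)\big)\ge ka\qquad\text{for all }k\ge1.
\]
So $\liminf_{R\to\infty}R^{-1}\vol(e(C)\cap B(o,R))>0$. As $C$ was arbitrary, $e$ is not narrow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prod}]
Suppose that $F\in\sK^d(M_1\times M_2)$ is not reducible. By Lemma~\ref{l:poly}, there is a largest $j$ with $H_1^jF\not\equiv0$, and $j\ge1$. Choose $v_2\in TM_2$ such that $K=H_1^jF(\cdot,v_2)$ is not identically zero, and put $f=H_1^{j-1}F(\cdot,v_2)$. These functions on $TM_1$ are polynomial in the momenta, and they satisfy $Hf=K$, $HK=0$ and $\deg K\le d$. Passing to homogeneous components, we may assume that $K\not\equiv0$ is homogeneous, of degree between $1$ and $d$.

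We have $f\circ\phi_t=f+tK$. Lift $f$ and $K$ to the universal cover, and apply Lemmas~\ref{l:index} and~\ref{l:end} with $M=M_1$, $W=0$ and $\psi_t=\phi_t$. We obtain an end of $M_1$ which is not narrow and whose index is at most $(2d+1)^{2m_1+2}$, and at most $2$ if $d\le2$. This contradicts the assumption.
\end{proof}

In Theorem~\ref{t:hol}, the deck group need not preserve the given decomposition, even after passing to a subgroup of finite index. The space $W$ is introduced to deal with this.

\begin{proof}[Proof of Theorem~\ref{t:hol}]
For a parallel field $P$ of symmetric endomorphisms of $T\tM$, let $\phi^P_t$ be the Hamiltonian flow of the $C^2$ function $\frac12g(Pv,v)$. The horizontal derivatives of this function vanish. Therefore $\phi^P_t(v)$ is the parallel translate of $v$ along the geodesic $t\mapsto\exp(tPv)$, and any two such functions Poisson commute. It follows that the flows $\phi_t^P$ are complete, preserve $|v|$ and the Liouville measure, and satisfy
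\begin{equation}\label{eq:flows}
\phi^{P+Q}_t=\phi^P_t\circ\phi^Q_t,\qquad\phi^{aP}_t=\phi^P_{at}\quad(a\in\br).
\end{equation}

Let $\tM=M_1\times M_2$, and let $P_1$ be the orthogonal projection onto $TM_1$, so that $\phi^{P_1}_t=\phi^1_t$. Let $W$ be the span of the $\Gamma$-orbit of $P_1$. It consists of parallel fields, so it is finite dimensional, and $\Gamma$ preserves the inner product $\operatorname{tr}(PQ)$ on it. Choose a basis $P_1,\dots,P_N$ for $W$ from this orbit. Each $P_i$ is the projection onto a factor of some product decomposition of $\tM$, so Lemma~\ref{l:poly} applies to each of the flows $\phi^{P_i}_t$.

Let $F$ be the lift of an element of $\sK^d(M)$. Define a $\Gamma$-invariant function on $X=T\tM\times W$ by $G(v,P)=F(\phi^P_1v)$. For $P=\sum a_iP_i$ we have
\[
G(\cdot,P)=F\circ\phi^{P_1}_{a_1}\circ\dots\circ\phi^{P_N}_{a_N}.
\]
Using Lemma~\ref{l:poly}(a) $N$ times, we find that $G$ is a polynomial in $a_1,\dots,a_N$ whose coefficients are Killing tensors on $\tM$.

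Suppose that $F$ is not reducible. Then $G$ depends on $P$, by Lemma~\ref{l:poly}(b). So $G=G_0+\dots+G_k$, where $G_j$ is homogeneous of degree $j$ in $P$, $G_k\not\equiv0$ and $k\ge1$. Every $G_j$ is polynomial on the fibres of $X$, and is invariant under $\Gamma$ and under the geodesic flow. By \eqref{eq:flows}, $G(\phi^P_tv,sP)=G(v,(s+t)P)$. Comparing the coefficients of $s^{k-1}$ we get
\[
G_{k-1}(\phi^P_tv,P)=G_{k-1}(v,P)+t\,k\,G_k(v,P).
\]
This is \eqref{eq:drift} for $f=G_{k-1}$, $K=kG_k$ and $\psi_t(v,P)=(\phi^P_tv,P)$. The flow $\psi_t$ commutes with $\Gamma$ and preserves $\mu$ and the norm. It satisfies \eqref{eq:speed}, as $|Pv|\le|P|^2+|v|^2$. By Lemmas~\ref{l:index} and~\ref{l:end}, $M$ has an end of finite index which is not narrow, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:exact}}\label{s:exact}

The implication (i) $\Rightarrow$ (ii) follows from Theorem~\ref{t:prod}. The next lemma gives (ii) $\Rightarrow$ (iii).

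\begin{lemma}\label{l:bundle}
The total space $M$ of a vector bundle of rank $k\ge1$ has a smooth complete metric such that $M\times\br$ carries an irreducible Killing tensor of rank $2$.
\end{lemma}

\begin{proof}
Choose a complete metric $b$ on the base, a Euclidean structure on the bundle, and a compatible connection. Give $M$ the usual connection metric: the fibres are Euclidean, and the horizontal spaces are orthogonal to them and project isometrically to the base. The projection to the base and the fibre norm are $1$-Lipschitz. So bounded sets are relatively compact, and $M$ is complete.

Let $(x^i,y)$, $y\in\br^k$, be coordinates in a local orthonormal trivialisation, with momenta $(p_i,\eta)$. Then
\[
2\cH=b^{ij}\big(p_i-\langle A_iy,\eta\rangle\big)\big(p_j-\langle A_jy,\eta\rangle\big)+|\eta|^2,
\]
where the connection matrices $A_i(x)$ are skew-symmetric. The functions $f=\langle y,\eta\rangle$ and $K=|\eta|^2$ are $\mathrm O(k)$-invariant. Hence they are globally defined on $T^*M$ and Poisson commute with the first summand. It follows that $Hf=K$ and $HK=0$. If $z$ is the coordinate on $\br$ and $q$ is its momentum, then $F=qf-zK$ is a quadratic integral on $M\times\br$. It is irreducible, since $H_1F=qK\not\equiv0$.
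\end{proof}

It remains to prove (iii) $\Rightarrow$ (i) for the two classes of manifolds in the theorem. This is done by standard topological arguments in the following two lemmas.

\begin{lemma}\label{l:surf}
A surface $M$ with an end of finite index is a plane, a cylinder or a M\"obius band.
\end{lemma}

\begin{proof}
These three surfaces are the only noncompact ones with abelian fundamental group. Suppose that $\pi_1(M)$ is not abelian. Choose a compact connected subsurface $C$ containing two loops which do not commute in $\pi_1(M)$, and add to it all the relatively compact components of its complement. By Remark~\ref{r:hyp}, every boundary circle of $C$ separates $M$. So any component $E$ of $M\setminus C$ is bounded by a single circle $c$.

Neither the closure of $E$ nor $M\setminus E$ is a disc, so $c$ is $\pi_1$-injective in both. Thus $\pi_1(M)$ is the free product of $\pi_1(E)$ and $\pi_1(M\setminus E)$ amalgamated over the cyclic group $\pi_1(c)$, and the two factors intersect exactly in $\pi_1(c)$. The group $\pi_1(M\setminus E)$ is free and nonabelian, so $\pi_1(c)$ has infinite index in it. Hence $\pi_1(E)$ has infinite index in $\pi_1(M)$ for every $E$, a contradiction.
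\end{proof}

We call a boundary component $S$ of a $3$-manifold $V$ \emph{incompressible} if $\pi_1(S)\to\pi_1(V)$ is injective, and \emph{compressible} otherwise.

\begin{lemma}\label{l:three}
Let $V$ be a compact orientable $3$-manifold whose boundary contains no spheres and is connected or incompressible. If the interior of $V$ has an end of finite index, then $V$ is a handlebody or an interval bundle over a closed surface.
\end{lemma}

\begin{proof}
The end corresponds to a boundary component $S$ such that the image $A$ of $\pi_1(S)$ has finite index in $\pi_1(V)$. If $S$ is incompressible, then $V$ is an interval bundle over a closed surface. This is \cite[Theorem~10.5]{Hem}, where the conclusion is stated up to connected sums with homotopy spheres, combined with Perelman's solution of the Poincar\'e conjecture \cite{MT}.

The remaining case is covered by the following claim, in which $S$ is allowed to be a sphere.

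\emph{Let $V$ be compact and orientable, with connected boundary $S$. If $A=\pi_1(V)$, or if $S$ is compressible and $A$ has finite index, then $V$ is a handlebody.}

We use induction on the genus of $S$. If $S$ is a sphere, then $V$ is simply connected, and so is a ball by \cite{MT}. Let the genus be positive. Recall that the kernel of $H_1(S;\mathbb Q)\to H_1(V;\mathbb Q)$ has half the dimension of $H_1(S;\mathbb Q)$. So $\pi_1(S)\to\pi_1(V)$ is not an isomorphism, and $S$ is compressible under either assumption. By the loop theorem, there is a properly embedded disc $D\subset V$ whose boundary is essential in $S$.

If $\partial D$ separates $S$, then $D$ separates $V$. Otherwise the union of $D$ with one half of $S$, pushed into the interior, would be a closed two-sided nonseparating surface, contrary to Remark~\ref{r:hyp}. In this case $V$ is the boundary connected sum of two manifolds $V'$ and $V''$ with connected boundaries of smaller positive genus. If $\partial D$ does not separate $S$, then $V$ is the boundary connected sum of a manifold $V'$ with connected boundary of smaller genus and a solid torus $V''$.

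In both cases $\pi_1(V)=\pi_1(V')*\pi_1(V'')$ and $A=A'*A''$, where $A'$ and $A''$ are the images of $\pi_1(\partial V')$ and $\pi_1(\partial V'')$. As $\partial V''$ has positive genus, there is an element $\beta\ne1$ in $\pi_1(V'')$. If there were an element $\alpha\in\pi_1(V')\setminus A'$, then by the uniqueness of reduced words no positive power of $\alpha\beta$ would lie in $A$. This is impossible, since $A$ has finite index. So $A'=\pi_1(V')$, and $V'$ is a handlebody by induction. In the first case the same argument applies to $V''$, and in the second case $V''$ is a handlebody already. Hence $V$ is a handlebody.
\end{proof}

The three surfaces in Lemma~\ref{l:surf} are line bundles. So are the interiors of the manifolds in Lemma~\ref{l:three}, because an open handlebody is the product of an open planar surface with $\br$. This finishes the proof of Theorem~\ref{t:exact}.

The statement about knots in Section~\ref{s:intro} also follows. A knot exterior has first homology group $\mathbb Z$, so it is not an interval bundle over a closed surface, and it is a handlebody exactly when the knot is trivial.

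\section{Two examples of products of complete surfaces with irreducible Killing tensors}\label{s:ex}

The example in \cite[Section~4]{MN1} is a Killing tensor of rank $3$ on the product of two complete, locally irreducible $3$-manifolds. By Theorem~\ref{t:exact}, the factors in a similar example with complete surfaces must be planes, cylinders or M\"obius bands. We show that planes occur, with curvature of either sign.

The first example is the cigar metric $dr^2+\frac{r^2}{1+r^2}d\theta^2$ on $\br^2$, which is a totally geodesic slice of the metric used in \cite{MN1}. It is complete, its curvature $3(1+r^2)^{-2}$ is positive, and its volume growth is linear. We have $2\cH=p_r^2+r^{-2}p_\theta^2+p_\theta^2$, so the smooth function $u=\frac12r^2$ satisfies
\[
Hu=rp_r,\qquad H^2u=2\cH-p_\theta^2,\qquad H^3u=0.
\]
On the product of two copies, with subscripts indicating the factor, the function
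\[
F=u_1\,H_2^2u_2-(H_1u_1)(H_2u_2)+u_2\,H_1^2u_1
\]
is a quadratic integral of the type described in \cite[Theorem~1.3]{MN1}. It is irreducible, since
\[
H_1F=(H_1u_1)(H_2^2u_2)-(H_1^2u_1)(H_2u_2)\not\equiv0.
\]
So the growth condition in Theorems~\ref{t:prod} and~\ref{t:hol} is sharp even when there are no flat factors.

For the second example, consider the metric on $\br^2$ given in polar coordinates $(\rho,\theta)$ by
\[
g=h^2d\rho^2+\rho^2d\theta^2,\qquad h=\tfrac12\big(1+(1+\rho^2)^{-3/2}\big).
\]
It is smooth at the origin, because $h$ is a smooth function of $\rho^2$ and $h(0)=1$. It is complete, because $h\ge\frac12$. Its curvature is
\[
\frac{h'}{\rho h^3}=-\frac{3}{2h^3(1+\rho^2)^{5/2}}<0.
\]
Put $w=p_\rho/h$ and $L=2\cH=w^2+\rho^{-2}p_\theta^2$. The geodesic equations give $H\rho=w/h$ and $Hw=p_\theta^2/(\rho^3h)$, from which
\[
H(\rho w)=\frac Lh,\qquad H\Big(\frac{\rho w}{\sqrt{1+\rho^2}}\Big)=\frac{L+p_\theta^2}{h\,(1+\rho^2)^{3/2}}.
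\]
The function $\rho w$ is smooth on $T^*\br^2$ and is linear in the momenta, while $L$ and $p_\theta$ are integrals. Therefore the cubic polynomial
\[
f=\frac{\rho w}{2}\Big(L+p_\theta^2+\frac{L}{\sqrt{1+\rho^2}}\Big)
\]
satisfies $Hf=K$, where $K=L(L+p_\theta^2)$ is an integral. On the product of two copies of $g$, the function $F=f_1K_2-f_2K_1$ is then a Killing tensor of rank $7$. It is irreducible, since $H_1F=K_1K_2\not\equiv0$. In particular, \cite[Theorem~1]{MN2} does not extend from symmetric spaces to complete, simply connected manifolds of nonpositive curvature.

\end{document}
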